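\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CNC}{\textsc{Critical Node Cut}}
\newcommand{\LC}{\textsc{List Circulation}}
\newcommand{\RUBP}{\textsc{Restricted Unary Bin Packing}}
\newcommand{\fes}{\mathrm{fes}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\bw}{\mathrm{bw}}
\newcommand{\pairs}{\mathrm{pairs}}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1\\[2pt]
\textbf{Instance:} #2\\[2pt]\textbf{Goal:} #3}}\end{center}}

\title{A Short Hardness Proof for Critical Node Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \CNC{} one removes at most $k$ vertices from a graph and wants at most $x$ pairs of vertices to stay connected.
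Knop, Melissinos, and Vasilakis~[SWAT '26] proved that this problem is W[1]-hard for the parameter $k+\fes+\Delta+\pw$, the sum of the budget, the feedback edge set number, the maximum degree, and the pathwidth.
We give a short proof of their theorem that assumes only the W[1]-hardness of \textsc{Clique}.
It needs no vertex weights, no balancing gadget, and no exchange argument.
The graphs it produces have maximum degree $3$, which is best possible, and their bandwidth is bounded by a function of the parameter.
\end{abstract}

\section{Introduction}

Call two vertices of a graph a \emph{connected pair} if they lie in the same component.
Given a graph $G$ and integers $k,x\ge 0$, the \CNC{} problem (CNC) is to decide whether at most $k$ vertex deletions can bring the number of connected pairs down to $x$ or fewer.
For $x=0$ this is \textsc{Vertex Cover}.

Unlike that special case, CNC is hard even on very tree-like graphs.
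Hermelin, Kaspi, Komusiewicz, and Navon~\cite{HKKN} showed W[1]-hardness for the parameter $k$ and for the treewidth $\tw$, and Agrawal, Lokshtanov, and Mouawad~\cite{ALM} showed it for $k+\tw$.
The main theorem of Knop, Melissinos, and Vasilakis~\cite{KMV} extends this to $k+\fes+\Delta+\pw$, where $\fes$ is the feedback edge set number, $\Delta$ is the maximum degree, and $\pw$ is the pathwidth.

\paragraph{Our Contribution.}
We give a simpler proof of the theorem of~\cite{KMV} (Theorem~\ref{thm:main}).
We keep the overall plan of that paper, which goes back to Hanaka, Lampis, Vasilakis, and Yoshiwatari~\cite{HLVY}.
Large gadgets that are hard to break are joined by paths, the place where a path is cut encodes a number, and convexity forces the large components to have equal size.
Three parts of the earlier proof disappear.

\begin{itemize}
\item \emph{Weights and balancing paths.}
In~\cite{KMV} a permitted cutting point is marked by a long pendant path.
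These pendant paths distort the component sizes, so a second connection is added to compensate, and the construction has three levels of weights.
We mark a cutting point by a single leaf.
Every position of a connection holds two vertices, marked or not, so there is nothing to compensate.

\item \emph{Exchange arguments.}
Most of the work in~\cite{KMV} goes into transforming an optimal solution, first to limit the deletions on each path and then to rule out a component that meets several large gadgets.
We replace both steps by one inequality (Claim~\ref{claim:cores}), which applies to every feasible solution.

\item \emph{Bin packing.}
The earlier reduction starts from \RUBP, whose hardness is obtained in~\cite{HLVY} by inspecting and modifying a proof of Jansen, Kratsch, Marx, and Schlotter~\cite{JKMS}.
We start from a circulation problem whose hardness we derive from \textsc{Clique} in a few lines.
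\end{itemize}

The proof also gives a stronger statement.
Our graphs are subcubic, whereas the degree in~\cite{KMV} grows with the parameter.
Moreover, pathwidth can be replaced by bandwidth (Corollary~\ref{cor:bw}).

\paragraph{Related Work.}
CNC can be solved in time $n^{O(\tw)}$~\cite{ADG}.
In particular it is polynomial for $\Delta\le 2$, so our degree bound cannot be lowered.
Caterpillars that divide a number between two heavy anchors already appear in the reduction of Enciso et al.~\cite{EFGKRS} for \textsc{Equitable Connected Partition}.
Bodlaender, Hanaka, and Otachi~\cite{BHO} recently gave short reductions from bin packing to that problem and to a weighted form of \textsc{Vertex Integrity}.
These use one gadget per item and do not bound $\fes$.

We claim no novelty for the ideas in our first step, from \textsc{Clique} to circulations.
Encoding vertices by Sidon sets and non-averaging sets is a known technique~\cite{JKMS}, which has also been applied to routing and flow problems~\cite{FKNS,BGJPP}.
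The encoding by squares used below follows Erd\H{o}s and Tur\'an~\cite{ET} and Behrend~\cite{Behrend}.

\section{Preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[b]$ for $[1,b]$.
Graphs are simple and undirected.
The vertices of a digraph are called \emph{nodes}, and $\deg(i)$ counts the arcs entering or leaving node $i$.
For a graph $G$, we let $\pairs(G)$ be the sum of $\binom{|V(C)|}{2}$ over its components $C$.
A \emph{caterpillar} is a path, its \emph{spine}, with some leaves attached; it has pathwidth at most $1$.

The one external result we need is that \textsc{Clique}, the problem of deciding whether a graph has $\ell$ pairwise adjacent vertices, is W[1]-hard parameterized by $\ell$~\cite{DF}.

\problemdef{\CNC}
{A graph $G$ and integers $k,x\ge0$.}
{Decide whether some set $S$ of at most $k$ vertices satisfies $\pairs(G-S)\le x$.}

\begin{lemma}\label{lem:code}
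Let $\ell\ge3$ and $\gamma(v)=v+\ell n v^2$ for $v\in[n]$. For arguments in $[n]$:
\begin{enumerate}
\item[(a)] if $\gamma(u_1)+\dots+\gamma(u_{\ell-1})=(\ell-1)\gamma(v)$, then $u_1=\dots=u_{\ell-1}=v$;
\item[(b)] if $\gamma(u)+\gamma(v)=\gamma(u')+\gamma(v')$, then $\{u,v\}=\{u',v'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide a sum of fewer than $\ell$ values of $\gamma$ by $\ell n$.
The remainder is the sum of the arguments, and the quotient is the sum of their squares.
In (a), the numbers $u_t$ therefore have mean $v$ and mean square $v^2$, so their variance is zero.
In (b), the two pairs have the same sum and the same sum of squares, hence the same product, so they are the roots of the same quadratic.
\end{proof}

\section{W[1]-hardness}

Our reduction passes through the following problem.

\problemdef{\LC}
{A loopless digraph $D$ with $h$ nodes and $m\ge1$ arcs, and for each arc $e$ a list $A_e$ of non-negative integers written in unary.}
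{Decide whether one can choose $\varphi(e)\in A_e$ for all arcs $e$ so that, at every node $i$, the sum $\varphi^+(i)$ over the leaving arcs equals the sum $\varphi^-(i)$ over the entering arcs.}

\begin{lemma}\label{lem:circ}
\LC{} is W[1]-hard parameterized by $h+m$.
\end{lemma}

\begin{proof}
Let $(H,\ell)$ be an instance of \textsc{Clique} with $V(H)=[n]$ and $3\le\ell\le n$, and let $\gamma$ be as in Lemma~\ref{lem:code}.
The nodes of $D$ are a root $r$, the elements $i\in[\ell]$, and the two-element sets $p\subseteq[\ell]$.
The arcs and their lists are
\begin{align*}
(r,i) &\quad\text{with list } \{(\ell-1)\gamma(v): v\in[n]\} &&\text{for all } i,\\
(i,p) &\quad\text{with list } \{\gamma(v): v\in[n]\} &&\text{for all $p$ and } i\in p,\\
(p,r) &\quad\text{with list } \{\gamma(u)+\gamma(v): uv\in E(H)\} &&\text{for all } p.
\end{align*}
All numbers are polynomial in $n$, and $h+m=O(\ell^2)$.

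If $v_1,\dots,v_\ell$ form a clique, then the values $(\ell-1)\gamma(v_i)$ on $(r,i)$, $\gamma(v_i)$ on $(i,p)$, and $\gamma(v_i)+\gamma(v_j)$ on $(\{i,j\},r)$ balance every node.
Conversely, given a solution $\varphi$, define $v_i$ by $\varphi(r,i)=(\ell-1)\gamma(v_i)$.
By balance at $i$ and Lemma~\ref{lem:code}(a), each of the $\ell-1$ arcs leaving $i$ carries $\gamma(v_i)$.
By balance at $\{i,j\}$ and Lemma~\ref{lem:code}(b), $v_iv_j$ is an edge of $H$.
So $v_1,\dots,v_\ell$ form a clique of size $\ell$.
\end{proof}

The idea of the main reduction is as follows.
Each node becomes a \emph{hub}, a bundle of so many long paths that the budget can damage only a small fraction of them.
Each arc becomes a \emph{link}, a caterpillar running between two hubs, with one leaf for each entry of its list.
Leaving two hubs connected is too expensive, so the whole budget goes to cutting every link once.
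The best outcome is then that every cut isolates a leaf and all hubs end up in components of the same size.
The first condition says that the values come from the lists, and the second that they form a circulation.

\begin{theorem}\label{thm:main}
\CNC{} is W[1]-hard parameterized by $k+\fes+\Delta+\pw$, even on graphs with $\Delta\le3$.
\end{theorem}

\begin{proof}
Take an instance of \LC{} whose list entries lie in $[0,a]$, and set
\[
c=4h(m+1),\qquad N=a+c,\qquad L=2Nm+c+m,\qquad T=cL.
\]
We build an instance $(G,k,x)$ of CNC with $k=m$ and $x=h\binom{T}{2}$; see Figure~\ref{fig:link}.

\emph{Hubs.}
The hub of node $i$ consists of $c$ disjoint paths, called \emph{rays}.
One ray has $L-2N\deg(i)\ge c+m$ vertices, and the others have $L$ vertices each.
The hub thus has $T-2N\deg(i)$ vertices.

\emph{Links.}
The link of arc $e$ has two adjacent vertices $u^e_q,w^e_q$ for every $q\in[-N,N]$.
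For $q<N$, we join $u^e_{q+1}$ to $u^e_q$ if $q\in A_e$, and to $w^e_q$ otherwise.
The link is a caterpillar whose spine runs from $u^e_{-N}$ to $w^e_N$, with a leaf $w^e_q$ attached to $u^e_q$ for each $q\in A_e$.
We call these vertices $u^e_q$ \emph{marked}.
Since $N=a+c$, all marked vertices lie after the first $c$ and before the last $c$ vertices of the spine.

\emph{Cross edges.}
We add one edge between every two rays of the same hub.
For each arc $e=(i,j)$, we join the first $c$ spine vertices of its link to the $c$ rays of hub $i$, one vertex to each ray.
We join the last $c$ spine vertices to the rays of hub $j$ in the same way.
A ray receives at most $c-1+m$ of these \emph{cross edges}, so we can choose them to form a matching.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=1.7pt},
                    b/.style={circle,draw,fill=black,inner sep=1.7pt}]
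\foreach \y in {-0.8,-1.2,-1.6}{\draw (-2.2,\y)--(2.2,\y); \draw (6.2,\y)--(10.6,\y);}
\foreach \x/\y in {0/-0.8,0.6/-1.2,1.2/-1.6,8.4/-0.8,7.8/-1.2,7.2/-1.6}{
  \draw[dashed] (\x,0)--(\x,\y); \node[v] at (\x,\y){};}
\foreach \x/\y/\z in {-0.7/-0.8/-1.2,-1.2/-1.2/-1.6,-1.7/-0.8/-1.6,
                      9.1/-0.8/-1.2,9.6/-1.2/-1.6,10.1/-0.8/-1.6}{
  \draw[dashed] (\x,\y)--(\x,\z); \node[v] at (\x,\y){}; \node[v] at (\x,\z){};}
\draw (0,0)--(1.6,0) (2.5,0)--(5.9,0) (6.8,0)--(8.4,0) (3,0)--(3,0.7) (5.4,0)--(5.4,0.7);
\node at (2.05,0){$\cdots$}; \node at (6.35,0){$\cdots$};
\foreach \x in {0,0.6,1.2,3.8,4.6,7.2,7.8,8.4}{\node[v] at (\x,0){};}
\node[b] at (3,0){}; \node[b] at (5.4,0){};
\node[v,label=above:$w^e_0$] at (3,0.7){}; \node[v,label=above:$w^e_2$] at (5.4,0.7){};
\node at (3,-0.4){$u^e_0$}; \node at (3.8,-0.4){$u^e_1$};
\node at (4.6,-0.4){$w^e_1$}; \node at (5.4,-0.4){$u^e_2$};
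\node at (0,0.4){$u^e_{-N}$}; \node at (8.4,0.4){$w^e_N$};
\node at (0,-2.05){hub $i$}; \node at (8.4,-2.05){hub $j$};
\end{tikzpicture}
\caption{The link of $e=(i,j)$ for $A_e=\{0,2\}$, drawn with three rays per hub. Marked vertices are black and cross edges are dashed.}
\label{fig:link}
\end{figure}

This completes $G$.
The degrees in $D$ sum to $2m$ and each link has $4N+2$ vertices, so $|V(G)|=hT+2m$.
The construction takes polynomial time.

Suppose that we choose $\varphi(e)\in A_e$ for every arc and delete the marked vertices $u^e_{\varphi(e)}$.
The link of $e=(i,j)$ splits into an isolated leaf, $2(N+\varphi(e))$ vertices attached to hub $i$, and $2(N-\varphi(e))$ vertices attached to hub $j$.
Apart from isolated vertices, there remains one component for each node $i$, and its size is
\begin{equation}\label{eq:size}
T+2\bigl(\varphi^+(i)-\varphi^-(i)\bigr).
\end{equation}

\begin{lemma}\label{lem:forward}
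If the \LC{} instance has a solution, then so does $(G,k,x)$.
\end{lemma}

\begin{proof}
Given a solution $\varphi$, delete the $m$ vertices $u^e_{\varphi(e)}$.
By~\eqref{eq:size}, exactly $h\binom T2=x$ connected pairs remain.
\end{proof}

\begin{lemma}\label{lem:backward}
If $(G,k,x)$ has a solution, then so does the \LC{} instance.
\end{lemma}

\begin{proof}
Let $|S|\le m$ and $\pairs(G-S)\le x$.
The \emph{core} of a hub is the union of its rays that avoid $S$.
A core is connected, since any two of its rays are joined by an edge.
It contains at least $c-1-m$ rays with $L$ vertices, so its size is at least
\[
R:=T-(m+1)L=T-\frac{T}{4h}>\frac T2 .
\]

\begin{claim}\label{claim:cores}
The $h$ cores lie in distinct components of $G-S$.
\end{claim}

\begin{proof}
Otherwise, count the pairs inside each core and the pairs between two cores that share a component.
This gives $\pairs(G-S)\ge h\binom R2+R^2$.
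That is more than $x$, because
\[
x-h\binom R2=h(T-R)\,\frac{T+R-1}{2}\le h(T-R)\,T=\frac{T^2}{4}<R^2 .\qedhere
\]
\end{proof}

A link that avoids $S$ would connect two cores, as it has an edge to every ray of its two hubs.
So $S$ meets all $m$ links.
Since $|S|\le m$, it has exactly one vertex in each link and none in any hub.
The hubs therefore lie in distinct components of $G-S$, of sizes $t_1,\dots,t_h$ say.

Let $\mu\le m$ be the number of marked vertices in $S$.
Every surviving vertex of a link still reaches an end of the spine, and hence a hub, unless it is the leaf of a deleted marked vertex.
Thus $\sum_i t_i=|V(G)|-m-\mu=hT+(m-\mu)$.
Summing the identity $\binom t2-\binom T2=(T-\frac12)(t-T)+\frac12(t-T)^2$ over $t_1,\dots,t_h$ gives
\[
0\;\ge\;\pairs(G-S)-x\;=\;\Bigl(T-\frac12\Bigr)(m-\mu)+\frac12\sum_{i=1}^h(t_i-T)^2 .
\]
Both terms on the right are non-negative, so both vanish.
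From $\mu=m$ we get that $S$ consists of one vertex $u^e_{\varphi(e)}$ with $\varphi(e)\in A_e$ for each arc $e$.
From $t_i=T$ and~\eqref{eq:size} we get $\varphi^+(i)=\varphi^-(i)$ for each node $i$.
\end{proof}

\begin{lemma}\label{lem:params}
Let $F$ be the set of cross edges. Then $\Delta(G)\le3$, $\fes(G)\le|F|$, and $\pw(G)\le|F|+1$.
\end{lemma}

\begin{proof}
In $G-F$ the marked vertices have degree $3$ and all others have degree at most $2$.
As $F$ is a matching that avoids the marked vertices, $\Delta(G)\le3$.
The components of $G-F$ are caterpillars, so $F$ is a feedback edge set.
Finally, take a path decomposition of $G-F$ of width $1$ and add one endpoint of each cross edge to all bags.
This is a path decomposition of $G$.
\end{proof}

Both $k=m$ and $|F|=h\binom c2+2mc$ depend only on $h$ and $m$.
The theorem now follows from Lemmas~\ref{lem:circ}, \ref{lem:forward}, \ref{lem:backward}, and~\ref{lem:params}.
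\end{proof}

The \emph{bandwidth} $\bw(G)$ is the least $b$ for which the vertices can be ordered so that adjacent vertices are at most $b$ positions apart.
It satisfies $\pw\le\bw$ and $\Delta\le2\,\bw$.
The same construction bounds this parameter too.

\begin{corollary}\label{cor:bw}
\CNC{} is W[1]-hard parameterized by $k+\fes+\bw$, even on graphs with $\Delta\le3$.
\end{corollary}

\begin{proof}
Let $X$ be the set of the $2|F|$ endpoints of cross edges.
Every ray and every link meets $X$, and a shortest path from $X$ to any vertex uses no cross edge.
Within a ray or a link, at most four vertices lie at a given distance from a given vertex of $X$: two on the spine and two leaves.
So at most $8|F|$ vertices of $G$ lie at any given distance from $X$.
Ordering the vertices by this distance shows $\bw(G)\le16|F|$.
\end{proof}

\section{Conclusion}

We have shown that the hardness of CNC for $k+\fes+\Delta+\pw$ follows from \textsc{Clique} by a direct counting argument, and that it already holds for subcubic graphs with bandwidth in place of pathwidth.
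Our hubs contain large clique minors, and it would be interesting to have an equally short proof for planar subcubic graphs.
Our graphs also contain long paths, so they say nothing about the parameter $k$ plus tree-depth, a question raised in~\cite{KMV}.

\end{document}
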